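# Maximal regularity for parabolic boundary value problems on collapsed manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amann proved maximal $L^p$-regularity, with domain in $W^{2,p}$, for second order parabolic boundary value problems on uniformly regular manifolds. We replace uniform regularity by curvature bounds. For the Dirichlet problem and $1<p\le2$, lower bounds on the Ricci curvature and the second fundamental form suffice. Upper bounds on the sectional curvature and the second fundamental form then give all $p<\infty$. No injectivity radius, collar width or derivative of curvature enters. Neumann and Robin conditions need in addition a cone condition, which cannot be omitted. We also construct a complete Ricci-flat manifold on which the result fails for every $p>2$.

## 1. Results

### 1.1 Setting

Let $(M,g)$ be a smooth, connected, metrically complete Riemannian manifold of dimension $m\ge2$. Let $\partial M=\Gamma_0\sqcup\Gamma_1$, where each $\Gamma_i$ is a possibly empty union of components. Let $n$ be the outer unit normal, $\nu=-n$, and $II(X,Y)=\langle\nabla_Xn,Y\rangle$. For an inward unit vector $v$ at $\partial M$, let $\ell(v)\in(0,\infty]$ be the first time at which the geodesic $\gamma_v$ returns to $\partial M$.

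Fix $K\ge1$ and $0<r_0\le1$. The geometric hypotheses are:

* **(L)** $\mathrm{Ric}\ge-K$ and $II\ge-K$.
* **(U)** $II\le K$; $\sec\le K$ within distance $r_0$ of $\partial M$; and no interior geodesic segment of length at most $r_0$ has conjugate endpoints.
* **(N)** $\operatorname{dist}(\Gamma_0,\Gamma_1)\ge r_0$, and $\ell(v)\ge r_0$ for all unit vectors $v$ at $\Gamma_1$ with $|v-\nu|\le r_0$.

Condition (U) holds, for small $r_0$, if $\sec\le K$ and $II\le K$. Condition (N) is empty for the Dirichlet problem.

Let $J=[0,T]$ and
$$\mathcal Au=-\operatorname{div}(a\nabla u)+\langle b,\nabla u\rangle+cu,\qquad \mathcal Bu=\big(u|_{\Gamma_0},\ (\langle n,a\nabla u\rangle+\beta u)|_{\Gamma_1}\big),\qquad L=\partial_t+\mathcal A .$$
The coefficients are real, depend on $(x,t)$, and satisfy:

* **(C)** $a$ is symmetric, $K^{-1}\le a\le K$, and $|b|,|c|,|\beta|\le K$. The coefficients $a,\beta$ are Lipschitz in $x$ and $\frac12$-Hölder in $t$, with constant $K$. The coefficients $b,c$ are measurable.

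Let $W^{k,p}$, with norm $\|\cdot\|_{k,p}$, be the space of functions with $\nabla^ju\in L^p(M)$ for $j\le k$. Put
$$\mathbb E_p=W^{1,p}(J;L^p)\cap L^p(J;W^{2,p}).$$

### 1.2 Statements

**Theorem 1.** *Let $1<p<\infty$. Assume (C), (L) and (N). If $p>2$, assume also (U).*

1. *For all $f\in L^p(M\times J)$ and $w\in\mathbb E_p$ there is exactly one $u\in\mathbb E_p$ with*
$$Lu=f,\qquad\mathcal Bu=\mathcal Bw,\qquad u(0)=w(0).$$
*It satisfies $\|u\|_{\mathbb E_p}\le C(\|f\|_p+\|w\|_{\mathbb E_p})$, with $C=C(m,p,K,r_0,T)$.*
2. *If the coefficients are autonomous, then $-\mathcal A$ with domain $\{u\in W^{2,p}:\mathcal Bu=0\}$ generates an analytic semigroup on $L^p$. It has maximal $L^q$-regularity on $J$ for all $1<q<\infty$.*
3. *If $b=0$, $c,\beta\ge0$, $w=0$ and $f\in L^1\cap L^2$, then the solution $u\in\mathbb E_2$ satisfies $|\{|\nabla^2u|>\lambda\}|\le C\|f\|_1/\lambda$ for all $\lambda>0$.*

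The boundary and initial data are given as traces of an element of $\mathbb E_p$, which is the largest possible class.

**Theorem 2.** *Take $\mathcal A=-\Delta$.*

1. *For each $m\ge4$ there is a complete Ricci-flat $m$-manifold without boundary on which Theorem 1(1) fails for every $p>2$. On it, the Calderón–Zygmund inequality*
$$\|\nabla^2u\|_p\le C(\|\Delta u\|_p+\|u\|_p),\qquad u\in C_c^\infty(M),\tag{CZ}$$
*also fails for every $p>2$.*
2. *There is a complete flat surface with $|II|$ bounded on which Theorem 1(1) fails for the Neumann problem, for every $1<p<\infty$.*

In dimension at most three, bounded Ricci curvature implies bounded sectional curvature. So for manifolds without boundary, **a two-sided Ricci bound guarantees the conclusion of Theorem 1(1) if and only if $p\le2$ or $m\le3$.**

For degenerate problems we obtain the following. Here $g$ need not be complete.

**Corollary 3.** *Let $\rho>0$ be smooth with $|\nabla\rho|+\rho|\nabla^2\rho|\le K$. Suppose $\hat g=\rho^{-2}g$ is complete and satisfies (L), (U), (N), and $(\rho^{-2}a,b,c,\rho^{-1}\beta)$ satisfies (C) with respect to $\hat g$. Then for all $\lambda\in\mathbb R$ and $1<p<\infty$, Theorem 1(1) holds with the norms of $L^p$ and $\mathbb E_p$ replaced by*
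$$\|\rho^\lambda f\|_p\qquad\text{and}\qquad\|\rho^\lambda u_t\|_p+\sum_{j\le2}\|\rho^{\lambda+j}\nabla^ju\|_p .$$
*The constant then also depends on $\lambda$. Conditions (L) and (U) for $\hat g$ hold whenever $\rho^2|\mathrm{Rm}_g|$ and $\rho|II_g|$ are bounded.*

For example, consider the Dirichlet problem on a bounded plane domain that is smooth except for a cusp $|y|\le x^\alpha$, $\alpha>1$. Every weight $\rho=x^\theta$ with $\theta\ge1$ is allowed near the tip. For $\theta<\alpha$ the $\hat g$-width of the cusp tends to zero, so Amann's theory does not apply.

### 1.3 Previous results and what is new

*With boundary.* Amann [A, Theorems 1.1, 3.1, 5.1] proves the conclusions of Theorem 1(1),(2) and Corollary 3 when $g$, respectively $\hat g$, is uniformly regular. This means that there is an atlas of charts of a fixed size in which the metric is uniformly positive and all its derivatives are bounded. Große and Nistor [GN] treat elliptic problems under bounded geometry.

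A uniformly regular manifold is complete, its curvature and $II$ are bounded, and the geodesic equation in the charts gives (N). So each component satisfies our hypotheses, with uniform constants. Amann's coefficients satisfy (C).

*Without boundary, for the Laplacian.* Under pointwise curvature hypotheses, (CZ) is known in these cases:

* $\mathrm{Ric}\ge-K$ and $p\le2$ (Cao, Cheng and Thalmaier [CCT]).
* $\mathrm{Ric}\ge-K$ and positive injectivity radius (Marini, Meda, Pigola and Veronelli [MMPV], after Güneysu and Pigola [GP]).
* Bounded sectional curvature (Han and Wang [HW], 2026, after Pigola [P]). Han and Wang also prove the heat equation estimate for $p\ge2$.

For $p>2$, counterexamples with $\sec\ge0$ are known [MV, HMRV].

Theorem 1 contains these three cases. To my knowledge the following are new:

* The boundary value theory without injectivity radius or collar bounds, and for $p\le2$ without any upper curvature bound.
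* Lipschitz, time-dependent coefficients in this geometric generality.
* The case $p>2$ under a Ricci lower bound and a conjugate radius bound. Even for $\Delta$ with $\partial M=\emptyset$, this generalizes both the second and the third case above.
* The Ricci-flat counterexample.

We do not recover the variants of (CZ) under Kato, integral or synthetic hypotheses [CCT, MMPV, HZ]. We also do not address Amann's higher order supplement or an intrinsic description of the trace spaces.

*Borrowed ideas.* Section 3 uses the Reilly–Grisvard identity [G, §3.1]. Lifting to tangent spaces is standard in collapsing theory; compare [PWY, P, HW]. Section 6.2 is a parabolic version of the obstacle decomposition of Ouyang, Spector and Stockdale [OSS], developed further in [CJLL, O, BS].

*Conventions.* Functions are real, and $(\cdot,\cdot)$ is the pairing given by integration over $M$. Positive constants $C,\kappa$ depend only on $m,K,r_0,T$ and the exponents. Compact supports and local Sobolev spaces include the boundary. A *cutoff* is a function $\chi\in C_c^\infty(M)$ with $0\le\chi\le1$ and $|\nabla\chi|\le1$. By completeness there are cutoffs with $\chi\to1$ and $\|\nabla\chi\|_\infty\to0$. Given $u$, $\chi$ and $p$, we write
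$$N_0=\|u\|_p,\qquad N_1=\|\chi\nabla u\|_p,\qquad N_2=\|\chi^2\nabla^2u\|_p .$$

## 2. Trace inequalities without charts

The map $(v,s)\mapsto\gamma_v'(s)$, $0<s<\ell(v)$, is injective and carries $\langle v,\nu\rangle\,ds\,dv\,dy$ to Liouville measure (Santaló's formula). Hence, for $G\ge0$,
$$\int_{\partial M}\int_{|v|=1,\ \langle v,\nu\rangle>0}\int_0^{\ell(v)}G(\gamma_v(s))\,ds\,\langle v,\nu\rangle\,dv\,dy\le C\int_MG.\tag{2.1}$$
For a time interval $I$ of length $2$, put
$$[z]_{\alpha,q}^q=\int_{\Gamma_1}\|z(y,\cdot)\|^q_{W^{\alpha,q}(I)}\,dy.$$

**Lemma 2.1.** *Assume (N).*

(a) $\int_{\Gamma_1}|z|\le C\|z\|_{1,1}$. *Consequently* $\|z\|_{L^q(\Gamma_1)}\le C\|z\|_{1,q}$.

(b) $[u]_{1-\frac1{2q},q}+[\nabla u]_{\frac12-\frac1{2q},q}\le C\|u\|_{\mathbb E_q(I)}$ *for* $1<q<\infty$.

*Now let $u\in W^{2,p}_{loc}\cap L^p$ vanish on $\Gamma_0$, and let $\varepsilon>0$.*

(c) *If $p=2$, then* $\int_{\Gamma_0}\chi^4|\nabla u|^2\le\varepsilon N_2^2+C_\varepsilon N_1^2$.

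(d) *If $p\ge2$, then* $N_1\le\varepsilon N_2+C_\varepsilon N_0$.

*Proof.* By local approximation we may assume that the functions are smooth.

(a) We have $|z(\gamma_v(0))|\le\int_0^{r_0}(r_0^{-1}|z|+|\nabla z|)(\gamma_v(s))\,ds$. Integrate over the vectors in (N) and use (2.1).

(b) Put $z(s,t)=u(\gamma_v(s),t)$. The trace theorem on a rectangle [LSU, Ch. II, §3] gives
$$\|z(0,\cdot)\|_{W^{1-1/(2q),q}(I)}+\|z_s(0,\cdot)\|_{W^{1/2-1/(2q),q}(I)}\le C\big\||z|+|z_s|+|z_{ss}|+|z_t|\big\|_{L^q((0,r_0)\times I)}.$$
Here $z_{ss}=\nabla^2u(\gamma_v',\gamma_v')$. Integrate the $q$-th power as in (a). The integral of $|\langle\xi,v\rangle|^q$ over $|v-\nu|\le r_0$ is at least $\kappa|\xi|^q$, so we recover the full gradient.

(c) Let $v$ be based at $\Gamma_0$, let $\delta<r_0$, and put $z=(\chi^2\circ\gamma_v)(u\circ\gamma_v)'$. If $\ell(v)\le\delta$, both ends of the geodesic lie on $\Gamma_0$, so $z$ has a zero by Rolle's theorem. Thus, whether or not $\ell(v)\le\delta$,
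$$|z(0)|^2\le2\int_0^{\min(\ell(v),\delta)}\big(\delta|z'|^2+\delta^{-1}|z|^2\big)\,ds .$$
Integrate, use (2.1), and take $\delta$ small.

(d) The divergence theorem for $\chi^pu|\nabla u|^{p-2}\nabla u$ and Young's inequality give
$$N_1^p\le CN_0(N_1^{p-2}N_2+N_1^{p-1})+\varepsilon\int_{\Gamma_1}\chi^{p+1}|\nabla u|^p+C_\varepsilon\int_{\Gamma_1}\chi|u|^p .$$
By (a), the two integrals are at most $CN_1^{p-1}(N_1+N_2)$ and $CN_0^{p-1}(N_0+N_1)$. Young's inequality now gives $N_1^p\le C\varepsilon(N_1^p+N_2^p)+C_\varepsilon N_0^p$. ∎

## 3. The elliptic estimate and the case $p=2$

In Sections 3 and 4 the time is fixed.

**Proposition 3.1.** *Let $p\ge2$ and assume the hypotheses of Theorem 1. If $u\in W^{2,p}_{loc}$, $\mathcal Bu=0$ and $u,\mathcal Au\in L^p$, then*
$$\|u\|_{2,p}\le C(\|\mathcal Au\|_p+\|u\|_p).$$

Put $R=|\mathcal Au|+\chi|\nabla u|+|u|$. It suffices to prove, for every cutoff,
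$$N_2\le C\|R\|_p.\tag{3.1}$$
Indeed, Lemma 2.1(d) then absorbs $N_1$, and we let $\chi\to1$.

*Proof of (3.1) for $p=2$.* Let $X$ be a smooth compactly supported vector field. On $\partial M$ write $X=X^\top+zn$. Integrating $\operatorname{div}(X\operatorname{div}X-\nabla_XX)$ gives
$$\int_M\big[(\operatorname{div}X)^2-\operatorname{tr}(\nabla X\circ\nabla X)-\mathrm{Ric}(X,X)\big]=\int_{\partial M}\big[-2\langle X^\top,\nabla^\partial z\rangle+II(X^\top,X^\top)+z^2\operatorname{tr}II\big].\tag{3.2}$$
This extends to compactly supported $X\in W^{1,2}$, with the first boundary term read as an $H^{1/2}$–$H^{-1/2}$ pairing.

Take $X=\chi^2a\nabla u$. Then $|\operatorname{div}X|\le CR$ and $\nabla X=\chi^2a\nabla^2u+O(R)$. For symmetric $S$ we have $\operatorname{tr}(aSaS)=|a^{1/2}Sa^{1/2}|^2\ge K^{-2}|S|^2$. So the left side of (3.2) is at most $C\|R\|_2^2-\kappa N_2^2$.

On $\Gamma_1$ we have $z=-\chi^2\beta u$. By (L), the boundary integrand is at least $-C\chi^3(|\nabla u|^2+u^2)$.

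On $\Gamma_0$ the gradient is normal. Hence $X^\top=z\xi$, where $\xi+n=an/\alpha$ and $\alpha=\langle an,n\rangle$. The field $\xi$ is bounded and locally Lipschitz, and
$$-2\int_{\Gamma_0}\langle z\xi,\nabla^\partial z\rangle=\int_{\Gamma_0}z^2\operatorname{div}^\partial\xi .$$
Differentiating $an/\alpha$ along an orthonormal frame of $\partial M$ gives
$$\operatorname{div}^\partial\xi+\operatorname{tr}II=\alpha^{-1}\sum_{i,j<m}a_{ij}II_{ij}-2II(\xi,\xi)+O(1).$$
The $O(1)$ term comes from $\nabla a$ and does not contain $II$. So the boundary integrand becomes
$$z^2\Big(\sum_{i,j<m}Q_{ij}II_{ij}+O(1)\Big),\qquad Q_{ij}=\alpha^{-1}a_{ij}-\xi_i\xi_j .$$
By the Cauchy–Schwarz inequality for $a$, we have $0\le Q\le K^2$. By (L), the integrand is at least $-C\chi^4|\nabla u|^2$.

Altogether,
$$N_2^2\le C\|R\|_2^2+C\int_{\Gamma_0}\chi^4|\nabla u|^2+C\int_{\Gamma_1}\chi^3(|\nabla u|^2+u^2).$$
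By Lemma 2.1(a), the last integral is at most $C(N_0+N_1)(N_0+N_1+N_2)$. Together with Lemma 2.1(c), this proves (3.1). ∎

## 4. The elliptic estimate for $p>2$

Assume (L), (U), (N). Then $II$ is bounded, and so is the curvature tensor near $\partial M$. By the Gauss equation, the complete manifold $\partial M$ has bounded curvature. Let $d=\operatorname{dist}(\cdot,\partial M)$, with $d=\infty$ if $\partial M=\emptyset$.

We estimate $du$ in immersed charts and then average over their centres.

### 4.1 A flat estimate

Write points of $\mathbb R^m$ as $(\xi,r)$ and vectors as $Y=(Y',Y_m)$. For a constant symmetric matrix $K^{-1}\le a^0\le K$, put
$$PY=\big(\operatorname{div}(a^0Y),\ (\partial_iY_j-\partial_jY_i)_{i,j}\big).$$

**Lemma 4.1.** *There are $\varepsilon_0,C>0$ such that $\|\partial Y\|_p\le C\|PY\|_p$ for compactly supported $Y\in W^{1,p}(D;\mathbb R^m)$ in each of these cases:*

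1. *$D=\mathbb R^m$.*
2. *$D=\{r\ge0\}$, and either $Y'=0$ on $\partial D$ or $(a^0Y)_m=0$ on $\partial D$.*
3. *$D=\{0\le r\le h(\xi)\}$ with $h>0$ and $\operatorname{Lip}h\le\varepsilon_0$; $Y'=0$ on $\partial D$; and $Y_m$ has a zero on almost every vertical segment.*

*Proof.* In case 3, every component has a zero on almost every vertical segment. Hence
$$\|Y/h\|_p\le C\|\partial Y\|_p.\tag{4.1}$$

Regard $Y$ as a one-form. A linear change of variables preserving $\{r\ge0\}$ reduces $a^0$ to the identity and preserves the boundary conditions. In case 3, for small $\varepsilon_0$, the new domain has the same form. Its height is $C\varepsilon_0$-Lipschitz and comparable to the old height at corresponding points. So (4.1) persists, and we may assume $a^0=I$.

Case 1 is the $L^p$-boundedness of the Riesz transforms. Case 2 follows by reflection.

In case 3, extend $Y'$ oddly and $Y_m$ evenly in $r$, and then $2h(\xi)$-periodically in $r$. The extension $\hat Y$ lies in $W^{1,p}_{loc}$, because $Y'=0$ on both faces. Let $l$ be a positive integer with $l\varepsilon_0\le1$. The set $\{|r|\le2lh\}$ consists of $4l$ layers. Each is mapped onto $D$ by a measure preserving map $(\xi,r)\mapsto(\xi,\pm(r-2jh(\xi)))$. At corresponding points, $|\partial\hat Y|$ and $|P\hat Y|$ differ from $|\partial Y|$ and $|PY|$ by at most $Cl\varepsilon_0|\partial Y|$.

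Apply case 1 to $\eta(r/(lh))\hat Y$, where $\eta\in C_c^\infty(-2,2)$ equals $1$ on $[-1,1]$. After dividing by $l^{1/p}$ we get
$$\|\partial Y\|_p\le C\big(\|PY\|_p+l\varepsilon_0\|\partial Y\|_p+l^{-1}\|Y/h\|_p\big).$$
Use (4.1), choose $l$ large, and then choose $\varepsilon_0$ small. ∎

### 4.2 Thin parts are slabs

For $y\in\partial M$ put $h(y)=\ell(\nu(y))$ and $F(y,r)=\gamma_{\nu(y)}(r)$. Extend $M$ smoothly across its boundary; no bounds on the extension are needed. Then $F$ is smooth near $\{0\le r\le h\}$, and $h$ is lower semicontinuous.

Jacobi field estimates give $\delta_0\in(0,r_0)$ with the following properties at points with $r\le\min(h(y),\delta_0)$:

* $dF$ and its inverse have operator norm at most $2$.
* The function $r$, transferred by the local inverse of $F$, satisfies $\nabla r=\partial_rF$ and $|\nabla^2r|\le C$.

If $h(y)\le\delta_0$, let $\sigma(y)\in[0,1]$ be the length of the component of $\partial_rF$ tangent to $\partial M$ at $z=F(y,h(y))$. Thus $\sigma(y)=|\nabla^\partial r|(z)$. Since $II$ is bounded, the Hessian of $r|_{\partial M}$ at $z$ has norm at most a constant $C_1>0$. Decrease $\delta_0$ so that $3C_1\delta_0\le\frac12$.

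**Lemma 4.2.**

(a) *If $h(y)\le\delta_0$, then $\sigma(y)^2\le3C_1h(y)$. Moreover, $h$ is smooth near $y$ and $|dh(y)|\le C\sqrt{h(y)}$. In particular $\sqrt{\min(h,\delta_0)}$ is $C$-Lipschitz on $\partial M$.*

(b) *If $\delta>0$ is small enough, every interior point of $M$ has at most two preimages under $F$ in $\{r\le\min(h,2\delta)\}$.*

*Proof.* (a) If $\sigma(y)<1$, the exit is transversal. By the implicit function theorem and lower semicontinuity, $h$ is then smooth near $y$, and $\sigma$ is continuous there.

Suppose the first claim fails. Then for some $\eta\in(0,\frac12)$ and some component $\Gamma$ of $\partial M$, the set
$$Z=\{y\in\Gamma:\ h(y)\le\delta_0,\ \sigma(y)^2-3C_1h(y)\ge\eta\}$$
is nonempty. It is also closed. Indeed, a limit point $y$ has $h(y)\le\delta_0$. If $\sigma(y)=1$ it lies in $Z$ because $\eta<\frac12$, and if $\sigma(y)<1$ it lies in $Z$ by continuity.

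Ekeland's variational principle, applied to the nonnegative lower semicontinuous function $h$ on the complete space $Z$, gives $y\in Z$ with
$$h(y')\ge h(y)-\tfrac14\sqrt\eta\,\operatorname{dist}_\Gamma(y,y')\qquad\text{for all }y'\in Z.\tag{4.2}$$
Put $\sigma=\sigma(y)\ge\sqrt\eta$. Follow a unit speed curve in $\partial M$ from $F(y,h(y))$ with initial direction $-\nabla^\partial r$. For small $s>0$ write it as $F(y_s,r_s)$. Then
$$h(y_s)\le r_s=h(y)-\sigma s+o(s),\qquad\operatorname{dist}_\Gamma(y,y_s)\le2s+o(s).$$
This contradicts (4.2) once we show that $y_s\in Z$.

Lower semicontinuity gives $h(y_s)\to h(y)$, and hence $\sigma(y_s)\to\sigma$. If $\sigma=1$, this already shows $y_s\in Z$. If $\sigma<1$, then $h(y_s)=r_s$ and $\sigma(y_s)^2\ge\sigma^2-2C_1\sigma s+o(s)$. Therefore
$$\sigma(y_s)^2-3C_1h(y_s)\ge\eta+C_1\sigma s+o(s)\ge\eta .$$

So $\sigma^2\le3C_1h\le\frac12$ wherever $h\le\delta_0$. Differentiating the relation $F(y,h(y))\in\partial M$ gives $|dh|\le2\sigma/\sqrt{1-\sigma^2}\le C\sqrt h$.

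(b) By (a), $U=\{0\le r\le h,\ r<\delta_0\}$ is a manifold with boundary, and $F:U\to M$ is a local diffeomorphism of manifolds with boundary. For $\delta'<\delta_0$, the set $U\cap\{r\le\delta'\}$ is closed in $\partial M\times\mathbb R$, hence complete. So if $4\delta<\delta_0$, paths of length at most $2\delta$ can be lifted from any point with $r\le2\delta$.

Let $(y_1,r_1)\ne(y_2,r_2)$ be two preimages of $x$, and put $v_i=\partial_rF(y_i,r_i)$. Lift the reversed second geodesic, starting at $(y_1,r_1)$. The lift ends orthogonally on $\partial U$. If it ended on $\{r=0\}$, it would be a vertical segment and the two preimages would coincide. So it ends on $\{r=h\}$, where its velocity has inner product $\sqrt{1-\sigma^2}\ge1-C\delta$ with $\nabla r$. Since $|\nabla^2r|\le C$, we get $\langle-v_2,v_1\rangle\ge1-C\delta$. Three unit vectors cannot be pairwise almost opposite. ∎

### 4.3 The estimate near the boundary

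Let $\delta\ll\delta_0$. For $y\in\partial M$ identify $T_y\partial M$ with $\mathbb R^{m-1}$. Write $h(\xi)=h(\exp^\partial_y\xi)$ and
$$\Phi(\xi,r)=F(\exp_y^\partial\xi,r),\qquad|\xi|\le\delta,\quad0\le r\le\min(h(\xi),2\delta).$$
Transport an orthonormal basis of $T_y\partial M$ radially in $\partial M$, add $E_m=\nu$, and transport the result along the normal geodesics. This gives an orthonormal frame $E_1,\dots,E_m$ along $\Phi$ with
$$|\partial_i\Phi-E_i|\le C\delta,\qquad|\nabla_{\partial_i}E_j|\le C.\tag{4.3}$$
The first bound is a Jacobi field estimate. The second follows by integrating the curvature identity for a parallel family. One does this first radially in $\partial M$, then adds the term from $II$, and then uses $\nabla_r\nabla_{\partial_i}E_j=\mathrm{Rm}(\partial_r\Phi,\partial_i\Phi)E_j$.

By Lemma 4.2(a), for small $\delta$ one of two cases occurs.

* *Half-space:* $h>\delta$ on $\{|\xi|\le\delta\}$. Choose a bump function $\zeta$ supported in $\{|\xi|,r<\delta\}$ and equal to $1$ on $\{|\xi|,r\le\delta/2\}$.
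* *Slab:* $h\le2\delta$ on $\{|\xi|\le\delta\}$. By (N), both faces lie in $\Gamma_0$. Choose $\zeta=\zeta(\xi)$ supported in $\{|\xi|<\delta\}$ and equal to $1$ on $\{|\xi|\le\delta/2\}$.

Pull everything back by $\Phi$ and put $Y_j=\zeta\chi^2du(E_j)$. In the frame, $a$ is a $C$-Lipschitz matrix. Let $a^0$ be its value at the origin, so that $|a-a^0|\le C\delta$. By (4.3),
$$\partial_iY_j=\zeta\chi^2\nabla^2u(E_i,E_j)+O(\delta\zeta\chi^2|\nabla^2u|)+O_\delta(R).$$
For small $\delta$ it follows that
$$\zeta\chi^2|\nabla^2u|\le C|\partial Y|+C_\delta R,\qquad|PY|\le C\delta|\partial Y|+C_\delta R.\tag{4.4}$$

We now construct $\tilde Y$ satisfying the hypotheses of Lemma 4.1 and
$$\|\partial(\tilde Y-Y)\|_p\le C\sqrt\delta\,\|\partial Y\|_p+C_\delta\|R\circ\Phi\|_p,\tag{4.5}$$
where the norms are taken in the chart.

*Half-space over $\Gamma_0$.* Take $\tilde Y=Y$.

*Half-space over $\Gamma_1$.* Extend $\beta$ independently of $r$ and take
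$$\tilde Y=Y+(a^0_{mm})^{-1}\big[((a-a^0)Y)_m-\beta\zeta\chi^2u\big]e_m .$$
The boundary condition gives $(a^0\tilde Y)_m=0$ at $r=0$. Estimate (4.5) follows from $|a-a^0|\le C\delta$.

*Slab.* Let $n_j(\xi)$ be the frame components of the normal on the upper face, and put $\eta=(n_i/n_m)_{i<m}$. There $Y'=\eta Y_m$. Lemma 4.2 gives $|\eta|+|dh|\le C\sqrt\delta$. The bound on $II$ and (4.3) give $|d\eta|\le C$. Take
$$\tilde Y=\big(Y'-(r/h)\eta Y_m,\ Y_m\big).$$
Then $\tilde Y'=0$ on both faces. By Rolle's theorem, $Y_m=\zeta\chi^2\partial_ru$ has a zero on almost every vertical segment. So $\|Y_m/h\|_p\le\|\partial Y\|_p$, which yields (4.5). To apply Lemma 4.1, extend $h$ to $\mathbb R^{m-1}$ by composing it with the nearest point projection onto $\{|\xi|\le\delta\}$.

Now fix $\delta$ so small that Lemma 4.1, (4.4) and (4.5) give
$$\int_{|\xi|\le\delta/2}\int_0^{\min(h,\delta/2)}|\chi^2\nabla^2u|^p\circ\Phi\;dr\,d\xi\le C\int_{|\xi|\le\delta}\int_0^{\min(h,2\delta)}R^p\circ\Phi\;dr\,d\xi .$$
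Integrate over $y\in\partial M$. Liouville's theorem for the geodesic flow of $\partial M$ gives, for $G\ge0$,
$$\int_{\partial M}\int_{|\xi|\le s}G(\exp_y^\partial\xi)\,d\xi\,dy=|B_s^{m-1}|\int_{\partial M}G .$$
The map $F$ sends $\{r\le\min(h,\delta/2)\}$ onto $\{d\le\delta/2\}$, and its Jacobian is comparable to $1$. With Lemma 4.2(b) we obtain
$$\int_{d\le\delta/2}|\chi^2\nabla^2u|^p\le C\int_MR^p.\tag{4.6}$$

### 4.4 The interior estimate

Put $r_1=\delta/4$. For $d(x)>r_1$, give the ball $B_{r_1}\subset T_xM$ the metric $\tilde g=\exp_x^*g$, which is nondegenerate by (U).

We claim that the injectivity radius of $\tilde g$ is at least $r_1/10$ at each $o\in B_{r_1/10}$; compare [X]. The map $\widetilde\exp_o$ is defined and nonsingular on the ball of radius $9r_1/10$. By the Gauss lemma, paths from $o$ of smaller length lift through it. For $|v|<r_1/2$, let $\varsigma(v)$ be the endpoint of the lift of the broken segment $o\to0\to v$. Then $\varsigma$ is a continuous right inverse of $\widetilde\exp_o$, and $\varsigma(o)=0$. By uniqueness of lifts, $\varsigma\circ\widetilde\exp_o$ is the identity on the ball of radius $r_1/10$. This proves the claim.

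We use the local form of the Anderson–Cheeger theorem [AC, HH]. Suppose the Ricci curvature and the injectivity radius are bounded below on a relatively compact ball, and let $m<q<\infty$. Then a concentric ball carries coordinates with $\frac12\le(g_{ij})\le2$ and $\|\partial g_{ij}\|_{L^q}\le C$. Its radius and $C$ depend only on $m$, $q$, the original radius and the two bounds.

Apply this to $\tilde g$ with $q=p+m$, and put $\theta=1-m/q$. For small $s<r_1/2$, take a bump function $\zeta$ supported in $B_s$ and equal to $1$ on $B_{s/2}$. Put $Y_j=\zeta\chi^2\partial_ju$. Then
$$\partial_iY_j=\zeta\chi^2\nabla_i\nabla_ju+\Gamma_{ij}^kY_k+O_s(R).$$
The Hölder and Sobolev inequalities give $\|\Gamma Y\|_p\le Cs^\theta\|\partial Y\|_p$. Morrey's inequality gives $|a^{ij}-a^{ij}(0)|\le Cs^\theta$ on $B_s$. For a fixed small $s$, Lemma 4.1(1), with $2K$ in place of $K$, therefore yields
$$\int_{B_{s/2}}|\chi^2\nabla^2u|^p(\exp_xv)\,j_x(v)\,dv\le C\int_{B_s}R^p(\exp_xv)\,j_x(v)\,dv,\tag{4.7}$$
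where $j_x$ is the Jacobian of $\exp_x$.

The involution $v\mapsto-\gamma_v'(1)$ preserves $dv\,dx$, by Liouville's theorem. It also preserves $j$, because the two differentials of the exponential map are adjoint to each other. Moreover, $\int_{B_{s/2}}j_x\ge\kappa$ for $d(x)>r_1$, by the coordinates above, and $\int_{B_s}j_x\le C$ for $d(x)>s$, by Bishop's inequality. Integrating (4.7) over $\{d>r_1\}$ and applying the involution gives
$$\int_{d>\delta/2}|\chi^2\nabla^2u|^p\le C\int_MR^p .$$
With (4.6), this proves (3.1) and Proposition 3.1. ∎

## 5. Energy inequalities

Replacing $u$ by $e^{-\omega t}u$ adds $\omega$ to $c$. In proving Theorem 1(1) we may therefore assume that $c$ exceeds a large constant, depending on the finitely many exponents in use.

Let $V_q=\{z\in W^{1,q}:z|_{\Gamma_0}=0\}$ and
$$\mathfrak a_t(z,\varphi)=\int_M\big(\langle a\nabla z,\nabla\varphi\rangle+\langle b,\nabla z\rangle\varphi+cz\varphi\big)+\int_{\Gamma_1}\beta z\varphi .$$
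Cutoffs and Lemma 2.1(a) justify Green's formula on $W^{2,q}\times V_{q'}$. In particular, $(\mathcal Az,\varphi)=\mathfrak a_t(z,\varphi)$ if $\mathcal Bz=0$.

For $1<q<\infty$ and $1\le k\le\infty$, put
$$\varrho_k(s)=\min(|s|^{q-2},k),\qquad\psi_k(s)=s\varrho_k(s),\qquad \mathcal E_k(z)=\int_M\varrho_k(z)(|\nabla z|^2+z^2).$$
Then $\psi_k'$ is comparable to $\varrho_k$, and $|\psi_k(s)|^{q'}\le s\psi_k(s)\le|s|^q$. For $k<\infty$ the function $\psi_k$ is Lipschitz.

**Lemma 5.1.**

(a) *$\mathfrak a_t(z,\psi_k(z))\ge\kappa\mathcal E_k(z)$ if $z\in V_2$ and $k<\infty$. The same holds if $q\ge2$, $z\in V_q$ and $k=\infty$.*

(b) *If $z\in W^{2,q}$ and $\mathcal Bz=0$, then $(\mathcal Az,|z|^{q-2}z)\ge\kappa\|z\|_q^q$.*

*Proof.* (a) Apply Lemma 2.1(a) to $z\psi_k(z)$. It shows that the drift and boundary terms are bounded by $C\int\varrho_k(z)(|z||\nabla z|+z^2)$. The principal term and the large coefficient $c$ absorb this.

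(b) For $q\ge2$, use (a) and Green's formula. For $q<2$ and $k<\infty$, approximate $z$ in $W^{2,q}_{loc}$ by smooth $z_j$, and integrate $-\chi\psi_k(z_j)\operatorname{div}(a\nabla z_j)$ by parts. We have $\psi_k(z_j)\to\psi_k(z)$ in $L^{q'}_{loc}$, both on $M$ and on $\partial M$. Let $j\to\infty$ and then $\chi\to1$. Fatou's lemma gives
$$\kappa\int_M\varrho_k(z)|\nabla z|^2\le-\int_M\psi_k(z)\operatorname{div}(a\nabla z)-\int_{\Gamma_1}\beta z\psi_k(z).$$
So $\mathcal E_k(z)<\infty$, and the argument for (a) gives $(\mathcal Az,\psi_k(z))\ge\kappa\mathcal E_k(z)$. Let $k\to\infty$. ∎

Let $\mathbb E_q^0=\{u\in\mathbb E_q:\mathcal Bu=0,\ u(0)=0\}$. Testing with $|u|^{q-2}u$ gives
$$\|u\|_q\le C\|Lu\|_q\qquad(u\in\mathbb E^0_q).\tag{5.1}$$
This proves uniqueness in Theorem 1.

**Lemma 5.2.** *Let $p\ge2$ and assume the hypotheses of Theorem 1. For each $t$ and $\lambda\ge0$, the operator $\lambda+\mathcal A(t)$ maps $\{z\in W^{2,p}:\mathcal B(t)z=0\}$ bijectively onto $L^p$. On this space $\|z\|_{2,p}\le C\|\mathcal A(t)z\|_p$.*

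*Proof.* Proposition 3.1 and Lemma 5.1(b) give the estimate, injectivity and closed range.

For $f\in C_c^\infty(M)$, the Lax–Milgram theorem gives a weak solution $z\in V_2$. Testing with $\psi_k(z)$, for $q=p$, gives $\mathcal E_k(z)\le C\|f\|_p\mathcal E_k(z)^{1/p'}$. Hence $z\in L^p$. Since $a,\beta$ are Lipschitz and the boundary is smooth, local elliptic regularity [G, Ch. 2] gives $z\in W^{2,p}_{loc}$ and $\mathcal Bz=0$. By Proposition 3.1, $z\in W^{2,p}$. So the range is dense. ∎

## 6. Proof of Theorem 1

Let $\mathrm{MR}_p$ be the statement that $L:\mathbb E_p^0\to L^p(M\times J)$ is invertible, with inverse bounded in terms of $m,p,K,r_0,T$. Applied to $u-w$, it gives Theorem 1(1).

For a fixed time $t_0$, the *frozen problem* $(\mathcal A_*,\mathcal B_*)$ has coefficients $a_*=a(t_0)$, $b=0$ and $c=\beta=0$. By Lemma 5.2 it defines a nonnegative self-adjoint operator on $L^2$ with domain $\{z\in W^{2,2}:\mathcal B_*z=0\}$. By the spectral theorem, frozen problems satisfy $\mathrm{MR}_2$.

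We prove two implications.

* **(I)** Let $p\ge2$, with (U) if $p>2$. If frozen problems satisfy $\mathrm{MR}_{p'}$, then all problems satisfy $\mathrm{MR}_p$.
* **(II)** $\mathrm{MR}_2$ implies $\mathrm{MR}_p$ for $1<p<2$.

Theorem 1(1) follows by applying (I) with $p=2$, then (II), then (I) with $p>2$.

### 6.1 Proof of (I)

Extend the coefficients to $t\in\mathbb R$, preserving (C) and the lower bound on $c$.

**Step 1: an a priori estimate.** Let $I=(t_0-1,t_0+1)$ and $\tau\le\frac12$. Let $u\in\mathbb E_p(I)$ satisfy $\mathcal Bu=0$ and vanish for $|t-t_0|>\tau$.

Given $\varphi\in C_c^\infty(M\times I)$, use $\mathrm{MR}_{p'}$ with time reversed to solve
$$-v_t+\mathcal A_*v=\varphi,\qquad\mathcal B_*v=0,\qquad v(t_0+1)=0.$$
Then $\|v\|_{\mathbb E_{p'}}\le C\|\varphi\|_{p'}$. Also $v_t\in\mathbb E_{p'}$, since by uniqueness $v$ is a time primitive of the solution with datum $\varphi_t$. Integration by parts in $t$ and Green's formula give
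$$\int_I(u_t,\varphi)=-\int_I(u_t+\mathcal A_*u,v_t)-\int_I\int_{\Gamma_1}Gv_t,\qquad G=\langle n,(a_*-a)\nabla u\rangle-\beta u .$$

Put $s=\frac12-\frac1{2p}$, so that $1-s=1-\frac1{2p'}$. On the line, differentiation maps $W^{1-s,p'}$ boundedly into $(W^{s,p})^*$. Since $G$ vanishes for $|t-t_0|>\frac12$, the boundary term is at most $C[G]_{s,p}[v]_{1-s,p'}$. By Lemma 2.1(b) and duality,
$$\|u_t\|_p\le C\big(\|u_t+\mathcal A_*u\|_p+[G]_{s,p}\big).\tag{6.1}$$

By (C),
$$\|u_t+\mathcal A_*u\|_p\le\|Lu\|_p+C\tau^{1/2}\|u\|_{\mathbb E_p}+C\|u\|_{L^p(W^{1,p})}.$$

To estimate $G$, put $\alpha=\frac12-\frac1{4p}>s$. Functions in $C^\alpha$ are multipliers of $W^{s,p}$. In $G$ we may replace $a_*-a$ by its constant extension beyond $t_0\pm\tau$, whose $C^\alpha$ norm in time is at most $C\tau^{1/(4p)}$. Also
$$[\beta u]_{s,p}\le\varepsilon[u]_{s+1/2,p}+C_\varepsilon\|u\|_{L^p(\Gamma_1\times I)}.$$
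Lemma 2.1(a),(b) then gives
$$[G]_{s,p}\le C(\tau^{1/(4p)}+\varepsilon)\|u\|_{\mathbb E_p}+C_\varepsilon\|u\|_{L^p(W^{1,p})}.$$

Lemma 5.2 gives $\|u\|_{\mathbb E_p}\le C(\|Lu\|_p+\|u_t\|_p)$. Insert (6.1), fix $\tau$ and $\varepsilon$ small, and use Lemma 2.1(d) with $\chi\to1$. We obtain
$$\|u\|_{\mathbb E_p}\le C(\|Lu\|_p+\|u\|_p).$$

Now let $u\in\mathbb E^0_p(0,T+1)$, extended by zero to $t<0$. A partition of unity in time and (5.1) give
$$\|u\|_{\mathbb E_p(0,T)}\le C\|Lu\|_{L^p(M\times(0,T+1))}.\tag{6.2}$$

**Step 2: existence for coefficients smooth in time.** Suppose all coefficients have bounded time derivatives, and let $f\in C_c^\infty(M\times(0,T))$. Constants $C'$ may depend on these derivatives and on $f$. We use Rothe's method on $[0,T+1]$.

Put $t_j=j\tau$, with a new step size $\tau$, and $u_0=v_0=0$. By Lemma 5.2 we can successively solve
$$v_j+\mathcal A(t_j)u_j=f(t_j),\qquad v_j=(u_j-u_{j-1})/\tau,\qquad\mathcal B(t_j)u_j=0 .$$
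The first equation also holds for $j=0$, and $\|u_j\|_{2,p}\le C'(1+\|v_j\|_p)$.

Subtract two consecutive weak formulations and test with $\varphi=|v_j|^{p-2}v_j\in V_{p'}$. This gives
$$(v_j-v_{j-1},\varphi)+\tau\mathfrak a_{t_j}(v_j,\varphi)\le C'\tau(1+\|u_{j-1}\|_{1,p})\|\varphi\|_{1,p'}.$$
By Hölder's inequality, $\|\varphi\|_{1,p'}\le C\mathcal E_\infty(v_j)^{1/p'}$. Lemma 5.1(a) and Young's inequality yield
$$\|v_j\|_p^p\le\|v_{j-1}\|_p^p+C'\tau(1+\|v_{j-1}\|_p^p).$$
So $\|v_j\|_p$ and $\|u_j\|_{2,p}$ are bounded independently of $\tau$. Along a sequence $\tau\to0$, the piecewise linear and piecewise constant interpolants have a common weak limit. It lies in $\mathbb E_p^0(0,T+1)$ and solves $Lu=f$.

**Step 3: general coefficients.** Mollify the coefficients in time. This preserves (C), so by (6.2) the solutions from Step 2 have norm at most $C\|f\|_p$ in $\mathbb E_p$. The mollified $a,\beta$ converge uniformly. The mollified $\nabla a,b,c$ converge boundedly almost everywhere. A weak limit of the solutions therefore lies in $\mathbb E_p^0$ and solves $Lu=f$, with the same bound. Density of the admissible $f$ completes the proof of (I). ∎

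### 6.2 Proof of (II)

Let $L^{-1}$ be the inverse given by $\mathrm{MR}_2$. Fix $q\in(1,2)$, $f\in L^2\cap L^q$ and $\lambda>0$. Put $S_\varepsilon(s)=\max(-1,\min(1,s/\varepsilon))$. There is $z=z_\varepsilon\in\mathbb E_2^0$ with
$$Lz+\lambda S_\varepsilon(z)=f.\tag{6.3}$$
Indeed, by the $L^2$ energy inequality, $L^{-1}$ has norm at most $1/\omega$ for the norm $\|e^{-\omega t}\,\cdot\,\|_2$. So $z\mapsto L^{-1}(f-\lambda S_\varepsilon(z))$ is a contraction for $\omega>\lambda/\varepsilon$.

First test (6.3) with $\psi_k(z)$. The time derivative and the term $S_\varepsilon(z)$ contribute nonnegative amounts. By Lemma 5.1(a), $\int_J\mathcal E_k(z)\le C\|f\|_q^q$. Letting $k\to\infty$ bounds the integrals of $|z|^q$ and of $|z|^{q-2}|\nabla z|^2$ over $\{z\ne0\}$. By Hölder's inequality,
$$\|z\|_q+\|\nabla z\|_q\le C\|f\|_q.\tag{6.4}$$
This argument also works for $\lambda=0$.

Next test (6.3) with $S_\varepsilon(z)$, and put $\Sigma=\|S_\varepsilon(z)\|_2^2$. The terms containing $\partial_t$, $a$ and $c$ are nonnegative. For the boundary term, apply Lemma 2.1(a) to $zS_\varepsilon(z)$ and use $|sS_\varepsilon'(s)|\le|S_\varepsilon(s)|$. We get
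$$\lambda\Sigma\le C\iint(|f|+|z|+|\nabla z|)\,|S_\varepsilon(z)|\le C\|f\|_q\,\Sigma^{1/q'}.$$
The last step uses (6.4), $|S_\varepsilon|\le1$ and $q'\ge2$. Hence
$$\Sigma\le\Sigma_0:=C\lambda^{-q}\|f\|_q^q.\tag{6.5}$$

By $\mathrm{MR}_2$, the functions $z_\varepsilon$ are bounded in $\mathbb E_2$. Along a sequence $\varepsilon\to0$ they converge to some $z$, weakly in $\mathbb E_2$ and, by local compactness, almost everywhere. We may also assume $\lambda S_\varepsilon(z_\varepsilon)\rightharpoonup\mu$ in $L^2$. Using Fatou's lemma, we obtain
$$L^{-1}f=z+L^{-1}\mu,\qquad|\{z\ne0\}|\le\Sigma_0,\qquad\|\mu\|_2^2\le\lambda^2\Sigma_0 .$$
Since $\nabla^2z=0$ almost everywhere on $\{z=0\}$,
$$|\{|\nabla^2L^{-1}f|>\lambda\}|\le|\{z\ne0\}|+\lambda^{-2}\|\nabla^2L^{-1}\mu\|_2^2\le C\Sigma_0.\tag{6.6}$$

Thus $\nabla^2L^{-1}$ is of weak type $(q,q)$. Take $q<p$. Marcinkiewicz interpolation gives $\|\nabla^2L^{-1}f\|_p\le C\|f\|_p$ for bounded $f$ with compact support. Estimate (6.4), with $\lambda=0$ and exponent $p$, controls the lower order derivatives. The equation controls the time derivative. Density and (5.1) give $\mathrm{MR}_p$. ∎

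### 6.3 Parts (2) and (3)

In the autonomous case, apply part (1) to $u=tz$, where $z\in W^{2,p}$ and $\mathcal Bz=0$. This gives
$$\|z\|_{2,p}\le C(\|\mathcal Az\|_p+\|z\|_p).\tag{6.7}$$
So the densely defined operator in part (2) is closed. For such an operator $A$, maximal $L^p$-regularity on a bounded interval implies that $-A$ generates an analytic semigroup, and implies maximal $L^q$-regularity for all $1<q<\infty$; see [D]. This proves (2).

Under the hypotheses of (3), testing (6.3) with $S_\varepsilon(z)$ directly gives $\lambda\Sigma\le\|f\|_1$. So (6.5) and (6.6) hold with $q=1$. ∎

## 7. Proof of Corollary 3

Put $\hat a=\rho^{-2}a$ and $l=\log\rho$. The hypothesis on $\rho$ implies that $\hat\nabla l$ and $\hat\nabla^2l$ are $\hat g$-bounded. We have
$$\operatorname{div}_g(a\nabla u)=\operatorname{div}_{\hat g}(\hat a\hat\nabla u)+m\,dl(\hat a\hat\nabla u),\qquad g(n,a\nabla u)=\rho\,\hat g(\hat n,\hat a\hat\nabla u).$$
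After dividing the condition on $\Gamma_1$ by $\rho$, the problem satisfies (C) on $(M,\hat g)$.

Substitute $\hat u=\rho^{\lambda+m/p}u$. This changes $b$ and $c$ by bounded terms. It changes $\beta$ by a constant multiple of $\hat g(\hat n,\hat a\hat\nabla l)$. That function satisfies the bounds in (C), since $II_{\hat g}$ is bounded. So Theorem 1 applies to $\hat u$.

Finally, $d\mathrm{vol}_{\hat g}=\rho^{-m}d\mathrm{vol}_g$, and $\hat\nabla-\nabla$ is a $\hat g$-bounded tensor. Hence the unweighted $\hat g$-norms of $\hat u$ are equivalent to the stated norms of $u$. The last assertion follows from
$$|\mathrm{Rm}_{\hat g}|_{\hat g}\le C(\rho^2|\mathrm{Rm}_g|+\rho|\nabla^2\rho|+|\nabla\rho|^2),\qquad|II_{\hat g}|_{\hat g}\le\rho|II_g|+C|\nabla\rho|.\qquad∎$$

## 8. Proof of Theorem 2

In both cases it suffices to violate (6.7) with smooth compactly supported functions satisfying the boundary condition.

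### 8.1 The Ricci-flat example

We use the Gibbons–Hawking ansatz with infinitely many centres [AKL]. Let $z_j\in\mathbb R^3\setminus\{0\}$ be distinct points with $\sum|z_j|^{-1}<\infty$, and put
$$V=1+\sum_j\frac1{2|x-z_j|}.$$
The ansatz gives a smooth connected Ricci-flat four-manifold $M$ and a smooth proper map $x:M\to\mathbb R^3$. Away from the $z_j$ this map is a circle bundle, and $g=V|dx|^2+V^{-1}\vartheta^2$ for a connection form $\vartheta$. Since $V\ge1$, the metric is complete.

Write $D$ and $\Delta_0$ for the Euclidean operators. For functions of $x$,
$$|\nabla u|^2=V^{-1}|Du|^2,\qquad\Delta u=V^{-1}\Delta_0u,\qquad\int_Mu=2\pi\int_{\mathbb R^3}uV\,dx .$$
The coordinate $x_2$ is harmonic, so Bochner's formula gives
$$|\nabla^2x_2|^2=\tfrac12\Delta(V^{-1})=|DV|^2/V^4.\tag{8.1}$$

For each $k\ge2$, put $N=k^3$ and $o_k=(10\cdot2^k,0,0)$. Place centres at the $N$ points
$$o_k+k^{-4}\{0,\dots,k-1\}^3 .$$
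The summability condition holds. On $B(o_k,3/N)$ the other clusters contribute a uniformly bounded amount to $V$. Hence
$$V\ge N^2/10\ \text{ on }B(o_k,3/N),\qquad\int_{B(o_k,3/N)}V\,dx\le C/N .$$

Take $\zeta\in C_c^\infty(B(0,3))$ with $\zeta=1$ on $B(0,2)$, and put $u_k=x_2\,\zeta(N(x-o_k))$. Then $|u_k|+|\Delta u_k|\le C/N$, so
$$\|u_k\|_p^p+\|\Delta u_k\|_p^p\le CN^{-p-1}.\tag{8.2}$$

Let $z_j$ belong to the $k$-th cluster, and put $r=|x-z_j|$. On $\{r\le N^{-2}\}$ the function $W=V-1/(2r)$ is positive and harmonic, and
$$W\le C+Ck^4\sum_{i\in\mathbb Z^3,\ 0<|i|\le2k}|i|^{-1}\le CN^2.$$
Thus $|DW|\le CN^4$ on the ball of half that radius. For a small fixed $\kappa$ and $r\le\kappa N^{-2}$, it follows that $V\le1/r$ and $|DV|\ge1/(4r^2)$. By (8.1), $|\nabla^2u_k|\ge\frac14$ there.

These $N$ regions are disjoint. Since $V\ge1/(2r)$, each has volume at least $\kappa'N^{-4}$. Therefore
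$$\|\nabla^2u_k\|_p^p\ge\kappa''N^{-3}.$$
The ratio of this quantity to the left side of (8.2) is at least a constant times $N^{p-2}$. It tends to infinity for every $p>2$. For $m>4$, take the product with a flat torus. ∎

### 8.2 The Neumann example

Choose a smooth $h:\mathbb R\to(0,\infty)$ with $h+|h'|+|h''|\le C/(1+x^2)$ and $h=k^{-2}$ on $[2k,2k+1]$ for $k\ge1$. Put
$$M=\{0\le y\le h(x)\},\qquad g=e^{2\phi}(dx^2+dy^2),\qquad\phi=\operatorname{Re}\cos\big((x+iy)^2\big)=\cos(x^2-y^2)\cosh(2xy).$$
The function $\phi$ is harmonic and bounded on $M$, so $g$ is flat and complete. On $M$ we have
$$\phi_y=O(1),\qquad\phi_x=-2x\sin(x^2)+O(1).$$
Thus $\phi_y$, $h'\phi_x$ and $h''$ are bounded, and so is the geodesic curvature of $\partial M$.

Take $0\ne\zeta\in C_c^\infty(0,1)$ and $u_k=\zeta(x-2k)$. These functions satisfy the Neumann condition, and
$$\|u_k\|_p+\|\Delta u_k\|_p\le Ck^{-2/p}.$$
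On the other hand, $\nabla^2u_k(\partial_y,\partial_y)=\phi_x\,\zeta'(x-2k)$. Hence $\|\nabla^2u_k\|_p\ge\kappa k^{1-2/p}$ for large $k$, and (6.7) fails for every $p$. ∎

By Theorem 1, the Dirichlet problem on this same surface has maximal regularity with domain in $W^{2,p}$ for every $1<p<\infty$.
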